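\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[The exact critical point shift at marginality]{Hierarchical pinning model with site disorder: The exact critical point shift at marginality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hierarchical pinning model with site disorder in the marginal case $b=\sqrt s$, where the critical point was known to lie between $\exp(-c_1/\gb^2)$ and $\exp(-c_2/\gb)$. We find its exact asymptotic equivalent as $\gb\to0$. It is the product of an explicit exponential, an explicit power of $\gb$, and a positive periodic amplitude which does not depend on the law of the disorder. The same amplitude governs the model with bond disorder. We also show that for large $s$ the amplitude is not constant. The proof combines a scaling limit of the partition function with a comparison principle for the free energy, and uses no change of measure.
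\end{abstract}

\maketitle

\section{The model and the results}

\subsection{Background and earlier work}

The Harris criterion predicts whether weak disorder moves the critical point of a pinning model, except in the marginal case. For that case Derrida, Hakim and Vannimenus \cite{DHV} argued, using in particular a model with bond disorder on a diamond lattice, that there is a shift of order $\exp(-c/\gb^2)$. Giacomin, Lacoin and Toninelli proved an upper bound of this form for the bond model \cite{GLT1}, and then the lower bound $\exp(-c/\gb^4)$ for Gaussian disorder \cite{GLT2}.

Our starting point is the paper \cite{L} of Lacoin, in which the disorder sits on the sites of the lattice. Its main theorem states that at marginality, for small $\gb$,
\begin{equation}\label{eq:old}
\exp(-c_1/\gb^2)\le h_c(\gb)\le \exp(-c_2/\gb).
\end{equation}
It is announced there that the method of \cite{GLT2} replaces $\gb^2$ by $\gb^{4/3}$ on the left, and it is suggested that the upper bound has the right order.

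For the marginal model based on a renewal process, Berger and Lacoin \cite{BL}, improving on \cite{GLT2,GLT3}, computed $\lim_{\gb\to0}\gb^2\log h_c(\gb)$. This determines $h_c(\gb)$ up to a factor $\exp(o(\gb^{-2}))$. An asymptotic equivalent of the critical point is known for renewal models in the relevant regime, thanks to Caravenna, Toninelli and Torri \cite{CTT}. We know of no marginal pinning model for which $h_c(\gb)$ has been found even up to a bounded factor. Here we find it up to a factor $1+o(1)$, for both hierarchical models.

\subsection{The model}

Throughout, $s\ge2$ is an integer and $b=\sqrt s$. Let $\omega$ be a random variable with mean zero and variance one, such that $M(\gb):=\E[e^{\gb\omega}]$ is finite for some $\gb>0$. For $h\in\R$ let $A$ have the law of $\exp(\gb\omega-\log M(\gb)+h)$. The law of the partition function $R_n$ is given by
\begin{equation}\label{eq:rec}
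R_{n+1}=\frac{\Pi_n+b-1}{b},\qquad \Pi_n=B\prod_{i=1}^sR_n^{(i)},
\end{equation}
where the factors in $\Pi_n$ are independent and the $R_n^{(i)}$ are copies of $R_n$. The two models are the following.
\begin{itemize}
\item \emph{Site disorder} \cite{L}: $R_0=1$, and $B$ is a product of $s-1$ independent copies of $A$.
\item \emph{Bond disorder} (\cite{DHV,GLT1,GLT2} for $s=2$): $R_0=A$ and $B=1$.
\end{itemize}
For integer $b$, $R_n$ is the partition function of a directed path on the $n$-th diamond lattice ($b$ branches of $s$ edges), which collects a factor $A$ at each site, or bond, that it shares with a fixed path.

We always take $\gb$ small. Except in Section \ref{sec:osc}, the constants $C$ and those implied by $O(\cdot)$ depend only on $s$.

\subsection{The free energy and the critical point}

We set
\[
\tf(\gb,h):=\lim_{n\to\infty}s^{-n}\E\log R_n,\qquad h_c(\gb):=\inf\{h:\ \tf(\gb,h)>0\}.
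\]
For $n\ge1$ we have $R_n\ge 1-1/b$, and therefore
\[
\E\log R_{n+1}-s\E\log R_n=\E\log B-\log b+\E\log\Big(1+\frac{b-1}{\Pi_n}\Big)
\]
is at most $C(1+\E|\log B|)$ in absolute value. Summing over $n$ shows, as in \cite{GLT1,L}, that the limit exists and that for small $\gb$
\begin{equation}\label{eq:fv}
|s^n\tf(\gb,h)-\E\log R_n|\le C\qquad(n\ge1,\ 0\le h\le1).
\end{equation}
The function $\tf(\gb,\cdot)$ is non-negative and non-decreasing. By Jensen's inequality $\tf(\gb,0)=0$, so that $h_c(\gb)\ge0$.

\subsection{Main result: the asymptotics of the critical point}

Let
\[
\gamma=\gamma(\gb):=\log M(2\gb)-2\log M(\gb),\qquad a:=\frac{s-1}2,\qquad \eta:=\frac{s+1}{3(s-1)}.
\]
One has $\gamma\sim\gb^2$, with equality for Gaussian disorder. For site disorder we put $\gep:=(s-1)\sqrt{\gamma/(2s)}$ and
\begin{equation}\label{eq:Nsite}
N(\gb):=\frac{\pi}{2\gep}-\eta\log\gep-2\eta,\qquad \chi:=1+\frac1b .
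\end{equation}
For bond disorder we put
\begin{equation}\label{eq:Nbond}
N(\gb):=\frac1{a\gamma}-\eta\log(a\gamma)-\frac1{2a},\qquad\chi:=1 .
\end{equation}
In both cases $N(\gb)$ is the number of iterations after which the variance of $R_n$ is of order one when $h=0$.

\begin{theorem}\label{th:main}
There is a continuous function $\Phi:\R\to(0,\infty)$ of period $1$, depending only on $s$, such that for both models and for every law of $\omega$
\[
h_c(\gb)=\frac{\Phi(N(\gb))+o(1)}{\chi}\,s^{-N(\gb)/2}\qquad\text{as }\gb\to0 .
\]
\end{theorem}

In particular, writing $\asymp$ when the ratio is bounded above and below, we have for site disorder
\begin{equation}\label{eq:site}
h_c(\gb)\asymp\gb^{\frac{(s+1)\log s}{6(s-1)}}\exp\bigg(-\frac{\pi\sqrt{2s}\,\log s}{4(s-1)\sqrt{\gamma(\gb)}}\bigg),
\end{equation}
and for bond disorder
\begin{equation}\label{eq:bond}
h_c(\gb)\asymp\gb^{\frac{(s+1)\log s}{3(s-1)}}\exp\bigg(-\frac{\log s}{(s-1)\gamma(\gb)}\bigg).
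\end{equation}
Thus the upper bound in \eqref{eq:old} has the right form, and so does the prediction of \cite{DHV}. If $\E|\omega|^3<\infty$, then $\gamma^{-1/2}=\gb^{-1}-\E[\omega^3]/2+o(1)$, and $\sqrt\gamma$ can be replaced by $\gb$ in \eqref{eq:site}.

The function $\Phi$ is the critical curve of a limiting free energy.

\begin{theorem}\label{th:free}
There is a continuous function $\Psi:\R\times[0,\infty)\to[0,\infty)$, of period $1$ in its first variable and depending only on $s$, such that for both models and every law of $\omega$
\[
\lim_{\gb\to0}\Big[s^{N(\gb)}\,\tf\big(\gb,\gl\chi^{-1}s^{-N(\gb)/2}\big)-\Psi(N(\gb),\gl)\Big]=0,
\]
locally uniformly in $\gl$. Moreover $\Psi(x,\gl)>0$ if and only if $\gl>\Phi(x)$.
\end{theorem}

One may hope that $h_c(\gb)$ is equivalent to a constant times the right-hand side of \eqref{eq:site}. This is false in general.

\begin{theorem}\label{th:osc}
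For every $s$ we have $\max\Phi/\min\Phi\le\sqrt s$. As $s\to\infty$,
\[
\max\Phi/\min\Phi= s^{1/2-o(1)}.
\]
In particular, for $s$ large enough, $h_c(\gb)s^{N(\gb)/2}$ has no limit as $\gb\to0$.
\end{theorem}

\begin{rem}\rm
Periodic amplitudes are well known for the free energy of \emph{pure} hierarchical models \cite{DIL,CG}. We have no closed formula for $\Phi$, and we do not decide whether it is constant for small values of $s$, such as $s=2$.
\end{rem}

\begin{rem}\rm
At $h=0$, the variance of $R_n$ obeys the same recursion as that of the directed polymer with bulk disorder on the diamond lattice with $b=s$. For that model, the critical window was identified by Alberts, Clark and Koci\'c \cite{ACK,AC}, and the scaling limit in the window was obtained by Clark \cite{C} and by Clark and Lochridge \cite{CL}. The expressions \eqref{eq:Nsite} and \eqref{eq:Nbond} are equivalent to their scalings, and Lemma \ref{lem:var} is in substance theirs. We give a short proof of it for completeness.
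\end{rem}

In Section \ref{sec:lim} we show that $R_n$ has a universal limit when $n-N(\gb)$ stays bounded. This gives the convergence of the free energy and the upper bound on $h_c$ (Section \ref{sec:up}). It does not give the lower bound, since a free energy which tends to zero need not vanish. For that we use a comparison principle, and we show that the limiting model is delocalized for small $\gl>0$ (Section \ref{sec:low}). Theorem \ref{th:osc} is proved in Section \ref{sec:osc}.

\section{The scaling limit: control of three moments}\label{sec:lim}

For a random variable $X\ge0$ with positive mean, let
\[
v(X):=\frac{\E[X^2]}{\E[X]^2}-1,\qquad w(X):=\frac{\E[X^3]}{\E[X]^3}-1,\qquad \cR X:=\frac{X_1\cdots X_s+b-1}b,
\]
where the $X_i$ are independent copies of $X$. We regard $\cR$ as a map on laws. For a given model and law of $\omega$, we say that a sequence $(\gb_j,h_j,n_j)$, with $h_j\ge0$, is \emph{of type $(t,\gl)$} if
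\[
\gb_j\to0,\qquad n_j-N(\gb_j)\to t,\qquad \chi h_jb^{N(\gb_j)}\to\gl .
\]

\begin{proposition}\label{prop:lim}
There are laws $W_t(\gl)$, $t\in\R$, $\gl\ge0$, depending only on $s$, such that along every sequence of type $(t,\gl)$ the variables $R_{n_j}$ converge in law to $W_t(\gl)$, with bounded third moments. They depend continuously on $(t,\gl)$ in the Wasserstein distance of order $2$, and $W_{t+1}(\gl)=\cR W_t(\gl)$. As $t\to-\infty$ along any coset of $\Z$, $W_t=W_t(\gl)$ satisfies
\begin{equation}\label{eq:asy}
\begin{gathered}
\E W_t=1+(\gl+o(1))b^t,\qquad a\,v(W_t)=\frac1{|t|}+\frac{\eta\log|t|+o(1)}{t^2},\\
w(W_t)\le\frac{3\,v(W_t)}{1-b^{-1/2}}\quad\text{eventually}.
\end{gathered}
\end{equation}
\end{proposition}

\subsection{The growth of the mean}

Let $0\le h\le1$ and $r_n:=\E R_n\ge1$. Put $q_n:=r_n-1+\chi h$ for site disorder and $q_n:=r_n-1$ for bond disorder. In both cases $q_0=\chi h(1+O(h))$. Since $(s-1)/b=(b-1)(1+1/b)$, expanding $r_{n+1}=(\E[B]r_n^s+b-1)/b$ gives
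\begin{equation}\label{eq:q}
q_{n+1}\ge bq_n,\qquad\text{and}\qquad q_{n+1}\le bq_n(1+Cq_n)\ \text{ if }q_n\le1 .
\end{equation}
If $q_i\le 2q_0b^i\le1$ for all $i<n$, it follows that $q_n\le q_0b^n\exp(Cq_0b^n)$. By induction there is $\delta>0$ such that
\begin{equation}\label{eq:mean}
q_n=q_0b^n\big(1+O(q_0b^n)\big)\qquad\text{whenever }q_0b^n\le\delta .
\end{equation}

\subsection{The growth of the variance}

Write $v_n,w_n,v_B,w_B$ for $v(R_n)$, $w(R_n)$, $v(B)$, $w(B)$. The quantities $v_0,w_0,v_B,w_B$ do not depend on $h$ and tend to zero with $\gb$. By \eqref{eq:rec},
\[
\frac{R_{n+1}}{r_{n+1}}-1=\frac{\kappa_n}b\Big(\frac{\Pi_n}{\E\Pi_n}-1\Big),\qquad \kappa_n:=b-\frac{b-1}{r_{n+1}}\in[1,\,1+bq_{n+1}].
\]
Since $\E[(X/\E X-1)^3]=w(X)-3v(X)\le w(X)$, we obtain
\begin{align}
v_{n+1}&=\kappa_n^2\,G(v_n),\qquad G(v):=\frac{(1+v_B)(1+v)^s-1}{s},\label{eq:v}\\
w_{n+1}&\le3v_{n+1}+\frac{\kappa_n^3}{b^3}\big[(1+w_B)(1+w_n)^s-1\big].\label{eq:w}
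\end{align}
Let $\bar v_n$ be the value of $v_n$ at $h=0$, so that $\bar v_{n+1}=G(\bar v_n)$. Both $v_n$ and $\bar v_n$ are non-decreasing in $n$. We set $y_n:=a\bar v_n$ and $\sigma:=\sqrt{av_B/s}$, and we introduce the approximate Fatou coordinate
\[
H_\sigma(y):=-\frac1\sigma\arctan\frac\sigma y+\frac\eta2\log D+\frac{2\eta\sigma^2}D,\qquad D=D(y):=\sigma^2+y^2 .
\]
By continuity $H_\sigma(0)=-\frac\pi{2\sigma}+\eta\log\sigma+2\eta$ for $\sigma>0$, and $H_0(y)=-\frac1y+\eta\log y$.

\begin{lemma}\label{lem:var}
If $n\ge1$ and $y_{n-1}\le1$, then $y_n\le C$ and
\[
H_\sigma(y_n)=n-N(\gb)+O(y_n)+o(1),
\]
where the term $o(1)$ does not depend on $n$ and tends to zero with $\gb$.
\end{lemma}

\begin{proof}
Let $y=y_i\le1$ and $\Delta=y_{i+1}-y_i$. Then
\[
\Delta=\frac as\big[(1+y/a)^s-1\big]-y+\sigma^2(1+y/a)^s\ge D.
\]
The coefficients of $y^3$ and $\sigma^2y$ in this polynomial are $1-\eta$ and $1+3\eta$. Hence
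\[
\Delta=D\big[1+(1-\eta)y+4\eta\sigma^2y/D+O(D)\big].
\]
On the other hand
\[
H_\sigma'(y)=\frac{1+\eta y-4\eta\sigma^2y/D}D,\qquad H''_\sigma(y)=-\frac{2y}{D^2}+O(D^{-1}),
\]
and $H'''_\sigma=O(D(y)^{-2})$ on $[y,y+\Delta]$. Taylor's formula gives
\[
H_\sigma(y+\Delta)-H_\sigma(y)=(1+y)-y+O(D)=1+O(\Delta).
\]
Summing over $i<n$, we get $H_\sigma(y_n)=H_\sigma(y_0)+n+O(y_n)$.

For site disorder, $y_0=0$ and $v_B=e^{(s-1)\gamma}-1$, so that $\sigma=\gep(1+O(\gamma))$. For bond disorder, $\sigma=0$ and $y_0=a(e^\gamma-1)$. In both cases $H_\sigma(y_0)=-N(\gb)+o(1)$.
\end{proof}

The next lemma controls the effect of $h$ on the variance, and the third moment. Let $K:=2b/(1-b^{-1/2})$.

\begin{lemma}\label{lem:h}
\textup{(i)} If $n\ge1$, $(1+2\bar v_{n-1})^{s-1}\le\sqrt b$ and $Kq_n\le\log2$, then $\bar v_n\le v_n\le e^{Kq_n}\bar v_n$.

\textup{(ii)} There is $\delta>0$ such that if $v_n,q_n,w_0,w_B\le\delta$, then
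\[
w_n\le\frac{3v_n+w_0+w_B}{1-b^{-1/2}} .
\]
\end{lemma}

\begin{proof}
In both statements the hypotheses at rank $n$ imply those at lower ranks, and the conclusion holds at rank $0$. We argue by induction.

(i) The lower bound is clear from \eqref{eq:v}. Since $G(v)\ge(1+v_B)v$, we have $vG'(v)/G(v)\le(1+v)^{s-1}\le\sqrt b$ for $v\le2\bar v_{n-1}$. The induction hypothesis and $q_{n-1}\le q_n/b$ then give
\[
v_n\le e^{2bq_n}e^{\sqrt b\,Kq_{n-1}}G(\bar v_{n-1})\le e^{(2b+K/\sqrt b)q_n}\bar v_n=e^{Kq_n}\bar v_n .
\]

(ii) By the induction hypothesis $w_{n-1}\le C\delta$. As $s/b^3=1/b<b^{-1/2}$, for $\delta$ small \eqref{eq:w} gives $w_n\le3v_n+b^{-1/2}(w_{n-1}+w_B)$. The claim follows because $v_{n-1}\le v_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lim}}

\emph{Compactness.} Take a sequence of type $(t_0,\gl)$. For $t\in t_0+\Z$ set $n_j(t):=n_j+t-t_0$.

If $t$ is negative enough, then $y_{n_j(t)}\le1$ for large $j$. Otherwise, at the first $n\le n_j(t)$ with $y_n>1$ we would have $H_\sigma(y_n)\ge-1$, and Lemma \ref{lem:var} would give $n-N(\gb_j)\ge-C$.

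Let $y$ be a limit point of $y_{n_j(t)}$. It is positive, because $H_\sigma\le\frac\eta2\log D+2\eta$ while $H_\sigma(y_{n_j(t)})$ stays bounded. By Lemma \ref{lem:var}, $H_0(y)=t+O(y)$. Hence
\[
1/y=|t|-\eta\log|t|+o(1)\qquad\text{as }t\to-\infty .
\]
For $t$ negative enough, \eqref{eq:mean} shows that the limit points of $q_{n_j(t)}$ are $\gl b^t(1+O(\gl b^t))$. Both parts of Lemma \ref{lem:h} then apply for large $j$. In particular the third moments of $R_{n_j(t)}$ are bounded in $j$. By \eqref{eq:rec} this extends to every $t\in t_0+\Z$.

So every subsequence has a further subsequence along which $R_{n_j(t)}$ converges in law, for each $t\in t_0+\Z$, to some $X_t$. The first two moments converge, and Fatou's lemma applies to the third. By the estimates above, $(X_t)$ satisfies \eqref{eq:asy}. Since $B\to1$ in probability, $X_{t+1}=\cR X_t$.

\smallskip
\emph{Uniqueness.} Let $(X_t)$ and $(X'_t)$, indexed by $t_0+\Z$, be two orbits of $\cR$ which satisfy \eqref{eq:asy} with the same $\gl$. Fix $t$ and let $n\to\infty$.

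The two means differ by $o(b^{-n})$ at time $t-n$. The step from $\tau$ to $\tau+1$ multiplies their difference by at most $b(1+O((1+\gl)b^\tau))$ as $\tau\to-\infty$. Hence $\E X_t=\E X_t'$.

Both relative variances therefore obey \eqref{eq:v} with $v_B=0$ and the same factors $\kappa_\tau=1+O((1+\gl)b^\tau)$. They differ by $o(n^{-2})$ at time $t-n$. One step multiplies their difference by at most
\[
\kappa_\tau^2\big(1+\max\{v(X_\tau),v(X'_\tau)\}\big)^{s-1}=1+\frac2{|\tau|}+O\Big(\frac{\log|\tau|}{\tau^2}\Big)\qquad(\tau\to-\infty).
\]
The product of these factors over $t-n\le\tau<t$ is at most a constant times $n^2$. Hence $v(X_t)=v(X'_t)$.

To compare the laws we use the contraction method with Zolotarev's distance (see \cite{NR}). Let
\[
\zeta_t:=\sup\big\{|\E f(X_t)-\E f(X'_t)|:\ f\in C^3(\R),\ \|f'''\|_\infty\le1\big\},
\]
and let $\mu_t:=\max\{\E X_t^3,\E X_t'^3\}$. The first two moments agree, so $\zeta_t\le\mu_t/3$. In $\E f(\cR X_t)$, replace the $s$ copies of $X_t$ by copies of $X'_t$ one at a time. Given the product $P$ of the other $s-1$ variables, the third derivative of $x\mapsto f((Px+b-1)/b)$ is bounded by $P^3/b^3$. Thus
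\[
\zeta_{t+1}\le sb^{-3}\mu_t^{s-1}\zeta_t=b^{-1}\mu_t^{s-1}\zeta_t .
\]
As $\mu_t\to1$ when $t\to-\infty$, this forces $\zeta_t=0$ for all $t$.

\smallskip
\emph{Conclusion.} In the Gaussian site model $N(\gb)$ is continuous and increases to infinity as $\gb\searrow0$. So there are sequences of every type $(t,\gl)$, even with $n_j-N(\gb_j)=t$ and $\chi h_jb^{N(\gb_j)}=\gl$ for all $j$. The two previous steps define $W_t(\gl)$ and prove the convergence. It holds in the Wasserstein distance of order $2$, since third moments are bounded.

If $(t_j,\gl_j)\to(t,\gl)$, choose $\gb_j\le1/j$, $h_j$ and $n_j$ so that $n_j-N(\gb_j)=t_j$, $\chi h_jb^{N(\gb_j)}=\gl_j$, and $R_{n_j}$ is within distance $1/j$ of $W_{t_j}(\gl_j)$. This sequence is of type $(t,\gl)$, which proves the continuity. \qed

\subsection{Monotonicity properties}

Note that $W_t(\gl)\ge1-1/b$, that $\E W_t(0)=1$, and that $W_t(0)$ is not constant.

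\begin{lemma}\label{lem:mono}
\textup{(i)} If $\gl<\gl'$, then $W_t(\gl')$ stochastically dominates $W_t(\gl)$ and has a strictly larger mean.

\textup{(ii)} The function $\gl\mapsto\E\log W_t(\gl)$ is convex.

\textup{(iii)} For every $c>0$, $\E\min\{W_{t+1}(0),c\}\le\E\min\{W_t(0),c\}$.
\end{lemma}

\begin{proof}
For fixed disorder, $R_n$ is a polynomial in $e^h$ with non-negative coefficients. So it is non-decreasing and log-convex in $h$. This gives the domination and (ii). The means are strictly ordered for very negative $t$ by \eqref{eq:asy}, and hence for all $t$.

In the site model with $h=0$, $R_{n+1}$ is affine in each of the $s^n$ copies of $R_1$ from which it is built. These have mean $1=R_0$, so integrating them out gives a copy of $R_n$. Jensen's inequality and a passage to the limit give (iii).
\end{proof}

\section{The upper bound: convergence of the free energy}\label{sec:up}

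For $X$ integrable and bounded away from zero, let
\[
\cF(X):=\lim_{n\to\infty}s^{-n}\E\log\cR^nX\ \ge0 .
\]
The limit exists by the computation leading to \eqref{eq:fv}. Clearly $\cF(\cR X)=s\cF(X)$. If $X\ge1-1/b$, the same computation gives
\begin{equation}\label{eq:fv2}
\E\log X-\frac{\log b}{s-1}\le\cF(X)\le\E\log X+C .
\end{equation}
We define
\begin{equation}\label{eq:def}
\Psi(-t,\gl):=s^{-t}\cF(W_t(\gl)),\qquad\Phi(x):=\sup\{\gl\ge0:\ \Psi(x,\gl)=0\}.
\end{equation}
Both functions have period $1$ in the first variable. Also $\Psi(x,0)=0$, by Jensen's inequality.

\begin{proposition}\label{prop:up}
Theorem \ref{th:free} holds with the functions \eqref{eq:def}, and $\Phi$ is finite. If $\gb_j\to0$ and $N(\gb_j)\to x$ modulo $1$, then
\[
\limsup_{j\to\infty}\chi h_c(\gb_j)b^{N(\gb_j)}\le\Phi(x).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fv2}, for every integer $k$,
\begin{equation}\label{eq:Psi}
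\big|\Psi(-t,\gl)-s^{-t-k}\E\log W_{t+k}(\gl)\big|\le Cs^{-t-k}.
\end{equation}
Letting $k\to\infty$ shows that $\Psi$ is continuous, and non-decreasing in $\gl$. So $\Psi(x,\gl)>0$ if and only if $\gl>\Phi(x)$.

By Lemma \ref{lem:mono}, $\gl\mapsto\E\log W_t(\gl)$ is convex and strictly increasing, so it tends to infinity. By \eqref{eq:Psi}, $\Phi$ is finite.

Take a sequence of type $(t,\gl)$. By \eqref{eq:fv} at rank $n_j+k$ and Proposition \ref{prop:lim}, every limit point of $s^{N(\gb_j)}\tf(\gb_j,h_j)$ is within $Cs^{-t-k}$ of $s^{-t-k}\E\log W_{t+k}(\gl)$. Letting $k\to\infty$ gives
\[
s^{N(\gb_j)}\tf(\gb_j,h_j)\to\Psi(-t,\gl).
\]
Since $\R/\Z$ is compact, Theorem \ref{th:free} follows. Finally, if $\gl>\Phi(x)$, then $\tf(\gb_j,\gl\chi^{-1}b^{-N(\gb_j)})>0$ for large $j$, which gives the last assertion.
\end{proof}

\section{The lower bound: comparison and fractional moments}\label{sec:low}

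\begin{proposition}\label{prop:low}
For every $x$ we have $\Phi(x)>0$. If $\gb_j\to0$ and $N(\gb_j)\to x$ modulo $1$, then
\[
\liminf_{j\to\infty}\chi h_c(\gb_j)b^{N(\gb_j)}\ge\Phi(x).
\]
\end{proposition}

The map $z\mapsto(z^s+b-1)/b$ is strictly convex and has slope $b>1$ at its fixed point $1$. It has therefore exactly one other fixed point $\xi_*$ in $[0,1]$. We fix $\xi\in(\xi_*,1)$, so that
\begin{equation}\label{eq:xi}
\xi^s+b-1<b\xi .
\end{equation}

\subsection{A comparison principle}

For $x>0$ let
\[
\ell_u(x):=u^{-1}\log\big(1+u(x-1)\big)\quad(0<u\le1),\qquad\ell_0(x):=x-1 .
\]
The function $\ell_u(x)$ is jointly continuous and strictly increasing in $x$. For $0<c\le1$ it is $c^{-1}$-Lipschitz in $x\in[c,\infty)$, for every $u$.

Stochastic orders have been used before to compare polymer free energies, see \cite{Ng}. The advantage of the order below is that it is indexed by a compact set, so that a strict inequality survives small perturbations of the laws.

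\begin{lemma}\label{lem:comp}
Let $X,Y$ be integrable and bounded away from zero. If $\E\ell_u(X)\le\E\ell_u(Y)$ for all $u\in[0,1]$, then $\cF(X)\le\cF(Y)$.
\end{lemma}

\begin{proof}
The variable $\cR^nX$ is a function of $s^n$ independent copies of $X$. In each of them it has the form $P+Qx$, where $P>0$ and $Q\ge0$ depend on the others. Moreover
\[
\log(P+Qx)=\log(P+Q)+u\,\ell_u(x),\qquad u=Q/(P+Q).
\]
Replacing the copies of $X$ by copies of $Y$ one at a time, we get $\E\log\cR^nX\le\E\log\cR^nY$.
\end{proof}

\subsection{Removing the sites of high level}

In the site model the reward $h$ acts at every level, including those far above $N(\gb)$. The next lemma absorbs all these rewards in a small change of the initial law.

\begin{lemma}\label{lem:holder}
Let $p\in(1,2]$, $p':=p/(p-1)$ and $z:=\xi^{1/p'}$. There is $h_0(p)>0$ such that for $0\le h\le h_0(p)$ and $n\ge1$
\[
s^n\tf(\gb,h)\le\cF\big((R_n/z)^p\big).
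\]
\end{lemma}

\begin{proof}
Let $Z_0:=R_n$ and $Z_{k+1}:=(e^{(s-1)h}Z_k^{(1)}\cdots Z_k^{(s)}+b-1)/b$. Integrating out the variables $B$ used after rank $n$, Jensen's inequality gives $\E\log R_{n+k}\le\E\log Z_k$.

Let $Y_k:=\cR^k((R_n/z)^p)$, built from the same copies of $R_n$ as $Z_k$. We claim that $Z_k\le zY_k^{1/p}$. This is an equality for $k=0$. If it holds at rank $k$, H\"older's inequality with the weights $1/b$ and $(b-1)/b$ gives
\[
Z_{k+1}\le\frac{e^{(s-1)h}z^s\big(\prod_iY_k^{(i)}\big)^{1/p}+b-1}{b}\le\Big(\frac{e^{p'(s-1)h}\xi^s+b-1}b\Big)^{1/p'}Y_{k+1}^{1/p}.
\]
By \eqref{eq:xi}, the first factor on the right is at most $z$ if $h\le h_0(p)$. This proves the claim. Thus $\E\log R_{n+k}\le p^{-1}\E\log Y_k$. We divide by $s^k$ and let $k\to\infty$.
\end{proof}

\subsection{Fractional moments and fixed points}

We recall the criterion for delocalization used in \cite{GLT1,L}.

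\begin{lemma}\label{lem:frac}
Let $\theta\in(0,1)$ and $z>0$ satisfy $z^s+(b-1)^\theta\le b^\theta z$. If $\E X^\theta\le z$, then $\cF(X)=0$.
\end{lemma}

\begin{proof}
By subadditivity of $x\mapsto x^\theta$ and induction, $\E(\cR^nX)^\theta\le z$ for all $n$. So $\E\log\cR^nX\le\theta^{-1}\log z$.
\end{proof}

In \cite{GLT1,GLT2,L} the hypothesis of this criterion is checked by a change of measure. We deduce it instead from the following fact.

\begin{lemma}\label{lem:fix}
If $X\ge0$, $\E X=1$ and $\cR X$ has the law of $X$, then $X=1$ almost surely.
\end{lemma}

\begin{proof}
Suppose that $X$ is not constant. Let $X_1,\dots,X_s$ be independent copies of $X$, and put
\[
Q:=X_2\cdots X_s,\qquad Q_L:=Q\,\mathbf 1_{\{X_2,\dots,X_s\le L\}} .
\]
We have $\E Q=1$ and $\E Q^2\in(1,\infty]$. By monotone convergence we can choose first $c>0$ and then $L$ so that
\[
1+\delta:=\min\Big\{\E\Big[\frac{Q_L^2}{1+cQ_L}\Big],\ (\E Q_L)^2\,\frac{bc+1}{c+1}\Big\}>1 .
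\]
For all $y\ge0$ and $T>0$ we then have
\begin{equation}\label{eq:gain}
\E\Big[\frac{Q_L^2}{yQ_L+T}\Big]\ge\frac{1+\delta}{by+T}.
\end{equation}
Indeed, for $y\le cT$ the left-hand side is at least $(1+\delta)/T$. For $y\ge cT$ it is at least $(\E Q_L)^2/(y+T)$ by the Cauchy--Schwarz inequality, and $(by+T)/(y+T)\ge(bc+1)/(c+1)$.

Let $\phi_T(y):=Ty^2/(y+T)$. This function is increasing, it is bounded by $Ty$ and by $y^2$, and $\phi_T(by)=s\phi_{T/b}(y)$. Inequality \eqref{eq:gain} says that $\E\phi_T(yQ_L)\ge(1+\delta)\phi_{T/b}(y)$. The product $X_1\cdots X_s$ has the law of $bX-(b-1)$. Restricting to the event that exactly one $X_i$ exceeds $L$, we get
\begin{align*}
s\,\E\phi_{T/b}(X)=\E\phi_T(bX)&\ge\E\phi_T(X_1\cdots X_s)\ge s\,\E\big[\phi_T(X_1Q_L)\mathbf 1_{\{X_1>L\}}\big]\\
&\ge s(1+\delta)\big(\E\phi_{T/b}(X)-L^2\big).
\end{align*}
So $\E\phi_{T/b}(X)\le(1+\delta)L^2/\delta$. Letting $T\to\infty$ gives $\E X^2<\infty$. The variance $v$ of $X$ then solves $sv=(1+v)^s-1$, so $v=0$. This is a contradiction.
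\end{proof}

\subsection{Proof of Proposition \ref{prop:low} and of Theorem \ref{th:main}}

Let $t=-x$.

\smallskip
\emph{Positivity of $\Phi$.} The variables $W_{t+k}(0)$, $k\ge0$, have mean one and are therefore tight. By Lemma \ref{lem:mono}(iii), all their limit points have the same values of $\E\min\{\cdot,c\}$, $c>0$. So they converge in law to some $X$. We have $\cR X=X$ in law and $\E X\le1$, hence $\E X\in\{\xi_*,1\}$. Moreover
\[
\E\min\{X,1\}\le\E\min\{W_t(0),1\}<1,
\]
so $X$ is not the constant $1$. By Lemma \ref{lem:fix}, $\E X=\xi_*$.

By \eqref{eq:xi} we can choose $\theta<1$ such that $\xi^s+(b-1)^\theta\le b^\theta\xi$ and $\xi_*^\theta<\xi$. By uniform integrability and Jensen's inequality,
\[
\lim_{k\to\infty}\E W_{t+k}(0)^\theta=\E X^\theta\le\xi_*^\theta<\xi .
\]
By continuity in $\gl$, there are $k$ and $\gl>0$ with $\E W_{t+k}(\gl)^\theta\le\xi$. Lemma \ref{lem:frac} gives $\Psi(x,\gl)=0$, so $\Phi(x)>0$.

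\smallskip
\emph{The lower bound.} Let $0<\gl<\gl'<\Phi(x)$, and write $W=W_t(\gl)$ and $W'=W_t(\gl')$. Then $\cF(W')=0$. By Lemma \ref{lem:mono}(i), the continuous function $u\mapsto\E\ell_u(W')-\E\ell_u(W)$ is positive on $[0,1]$. Let $2\delta>0$ be its minimum.

With the notation of Lemma \ref{lem:holder}, $(W/z)^p\to W$ in $L^1$ as $p\searrow1$. All these variables are at least $(1-1/b)^2$. By the Lipschitz property of $\ell_u$ we can fix $p$ such that
\[
\E\ell_u\big((W/z)^p\big)\le\E\ell_u(W')-\delta\qquad\text{for all }u\in[0,1].
\]
Set $h_j:=\gl\chi^{-1}b^{-N(\gb_j)}$, and choose integers $n_j$ with $n_j-N(\gb_j)\to t$. By Proposition \ref{prop:lim}, $(R_{n_j}/z)^p$ converges to $(W/z)^p$ in the Wasserstein distance of order $1$. Using the Lipschitz property again, for large $j$
\[
\E\ell_u\big((R_{n_j}/z)^p\big)\le\E\ell_u(W')\qquad\text{for all }u\in[0,1].
\]
Since $h_j\to0$, Lemmas \ref{lem:holder} and \ref{lem:comp} give $s^{n_j}\tf(\gb_j,h_j)\le\cF(W')=0$ for large $j$. So $h_c(\gb_j)\ge h_j$. Letting $\gl\nearrow\Phi(x)$ proves Proposition \ref{prop:low}.

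\smallskip
\emph{Proof of Theorem \ref{th:main}.} By Propositions \ref{prop:up} and \ref{prop:low},
\[
\chi h_c(\gb_j)b^{N(\gb_j)}\to\Phi(x)\in(0,\infty)
\]
whenever $\gb_j\to0$ and $N(\gb_j)\to x$ modulo $1$. Let $x_j\to x$. In the Gaussian site model we can choose $\gb_j\le1/j$ with $N(\gb_j)\in x_j+\Z$ and $|\chi h_c(\gb_j)b^{N(\gb_j)}-\Phi(x_j)|\le1/j$. Hence $\Phi(x_j)\to\Phi(x)$, and $\Phi$ is continuous. The theorem follows by compactness of $\R/\Z$. \qed

\section{The amplitude: oscillations for large $s$}\label{sec:osc}

In this section asymptotic notation refers to $s\to\infty$. Let $U(t):=s\,v(W_t(0))$. This function is continuous, and
\begin{equation}\label{eq:U}
U(t+1)=\big(1+U(t)/s\big)^s-1 .
\end{equation}
The idea is that $b^t\Phi(-t)$ follows $U(t)/s$ over a certain range, in which $U$ is very far from being an exponential function of $t$.

\begin{proposition}\label{prop:osc}
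If $s$ is large enough and $32\log s\le U(t)\le s^{1/10}$, then
\[
\frac1{2s}\le b^t\Phi(-t)\le\frac{4U(t)}s .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:osc}}

Let $q_\tau:=\E W_\tau(\gl)-1$. From $q_{\tau+1}=((1+q_\tau)^s-1)/b$ we get $bq_\tau\le q_{\tau+1}\le bq_\tau e^{sq_\tau}$. Iterating and using \eqref{eq:asy},
\begin{equation}\label{eq:qt}
\gl b^t\le q_t\le\gl b^t\exp\Big(\frac{sq_t}{b-1}\Big).
\end{equation}
By continuity, $q_t$ takes every non-negative value as $\gl$ varies.

\smallskip
\emph{Upper bound.} Choose $\gl$ with $q_t=4U(t)/s$. For large $s$ we have $Kq_t<\log2$, and by \eqref{eq:U}
\[
\big(1+2U(t-1)/s\big)^{s-1}\le(1+U(t))^2<\sqrt b .
\]
So Lemma \ref{lem:h}(i) applies, for large $j$, along a sequence of type $(t,\gl)$. It gives $v(W)\le2U(t)/s$, where $W=W_t(\gl)$. For large $s$ we also have $W/\E W\ge1/2$. Since $\log(1+y)\ge y-y^2$ for $y\ge-1/2$,
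\[
\E\log W\ge\log\Big(1+\frac{4U(t)}s\Big)-\frac{2U(t)}s\ge\frac{U(t)}s>\frac{\log b}{s-1}.
\]
By \eqref{eq:fv2}, $\Psi(-t,\gl)>0$. Hence $b^t\Phi(-t)\le\gl b^t\le4U(t)/s$.

\smallskip
\emph{Lower bound.} Write $v_\tau$ and $w_\tau$ for $v(W_\tau(0))$ and $w(W_\tau(0))$. We claim that $w_\tau\le4v_\tau$ for all $\tau\le t$ in $t+\Z$. If $b\ge16$, this holds for very negative $\tau$ by \eqref{eq:asy}. Suppose it holds at $\tau-1$. Then \eqref{eq:w}, with $\kappa=1$ and $w_B=0$, gives
\[
w_\tau\le3v_\tau+\frac{(1+U(\tau))^4-1}{b^3}\le v_\tau\Big(3+\frac{4(1+s^{1/10})^3}{b}\Big)\le4v_\tau
\]
for large $s$. This proves the claim, and so $\E(W_t(0)-1)^3\le v_t$. The inequality $\sqrt{1+y}\le1+y/2-y^2/8+y^3/16$, valid for $y\ge-1$, yields
\[
\E\sqrt{W_t(0)}\le1-\frac{v_t}{16}\le1-\frac{2\log s}s .
\]
Now choose $\gl$ with $q_t=1/s$. The square root is $1$-Lipschitz on $[1/4,\infty)$, so Lemma \ref{lem:mono}(i) gives
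\[
\E\sqrt{W_t(\gl)}\le\E\sqrt{W_t(0)}+\frac1s\le z:=1-\frac{\log s}s .
\]
For large $s$,
\[
\sqrt b\,z-\sqrt{b-1}\ge\tfrac12s^{-1/4}-s^{-3/4}\log s\ge s^{-1}\ge z^s .
\]
Lemma \ref{lem:frac} with $\theta=1/2$ shows that $\Psi(-t,\gl)=0$. By \eqref{eq:qt},
\[
b^t\Phi(-t)\ge\gl b^t\ge s^{-1}e^{-1/(b-1)}\ge1/(2s). \qquad\qed
\]

\subsection{Proof of Theorem \ref{th:osc}}

For Gaussian disorder, $A$ has the law of the Brownian exponential martingale at time $\gb^2$, multiplied by $e^h$. Since $R_n$ is affine in each copy of $A$, Jensen's inequality shows that $\tf$ is non-increasing in $\gb$. So $h_c$ is non-decreasing in $\gb$. By Theorem \ref{th:main}, $x\mapsto b^{-x}\Phi(x)$ is non-increasing, and periodicity gives $\max\Phi/\min\Phi\le b$.

For the other bound we first check that $U$ is increasing and convex. By \eqref{eq:asy}, for fixed $s$ and $t$,
\[
\frac as\,U(t-n)=\frac1n+\frac{t+\eta\log n+e_n(t)}{n^2},\qquad\text{with }\lim_{n\to\infty}e_n(t)=0 .
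\]
So for $t<t'$ and $\delta>0$ we have, when $n$ is large,
\[
U(t-n)<U(t'-n),\qquad U\Big(\frac{t+t'}2-\delta-n\Big)\le\frac{U(t-n)+U(t'-n)}2 .
\]
The map in \eqref{eq:U} is increasing and convex. Applying it $n$ times shows that both inequalities hold with $n=0$. Letting $\delta\to0$ gives the convexity. In particular $U$ is a bijection from $\R$ to $(0,\infty)$.

Define $t_1$ and $t_2$ by
\[
U(t_1)=32\log s,\qquad U(t_2)=\exp\sqrt{\log s}.
\]
By \eqref{eq:U}, $U(t-1)=\log(1+U(t))+o(1)$ uniformly over the $t$ with $U(t)\le s$. With $\Lambda:=\log\log\log s$, this gives
\[
U(t_1-2)=\Lambda+o(1),\qquad U(t_2-3)=\Lambda-\log2+o(1),\qquad U(t_2-4)=o(\Lambda).
\]
Thus $t_1-2>t_2-3$ for large $s$, and by convexity
\[
t_1+1-t_2\le\frac{U(t_1-2)-U(t_2-3)}{U(t_2-3)-U(t_2-4)}=o(1).
\]
Proposition \ref{prop:osc} applies at both $t_1$ and $t_2$, and it yields
\[
\frac{\Phi(-t_1)}{\Phi(-t_2)}\ge\frac{b^{\,t_2-t_1}}{8\exp\sqrt{\log s}}=s^{1/2-o(1)} .
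\]
Finally, $N(\gb)$ is continuous and tends to infinity. So every value of $\Phi/\chi$ is a limit point of $h_c(\gb)s^{N(\gb)/2}$, which proves the last assertion. \qed

\end{document}
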